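\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{braket}
\usepackage[colorlinks]{hyperref}

\begin{document}

\title{Eigenstate-free realization of general controlled quantum circuits\\ with a fixed depth overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Known general methods for adding a control qubit to a circuit multiply its depth by a constant. The overhead becomes additive if an eigenstate of the circuit is supplied, but no efficient way to prepare one is known in general. We show that the eigenstate is unnecessary. Any $n$-qubit circuit with $S$ CNOT gates in $D\geq 6\lceil\log_2 n\rceil+32$ layers can be controlled exactly in CNOT depth $D+20$, with at most $3S+31n$ CNOT gates and $5n$ ancillas. For Clifford+$T$ circuits whose $T$-depth exceeds an absolute constant, a control adds at most one layer of $T$ gates. For deep brickwork circuits on a lattice, the relative overheads in depth, gate count and width can be made to vanish simultaneously. We apply the results to the Hadamard test and to phase estimation.
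\end{abstract}

\maketitle

\textit{Introduction.---}
The Hadamard test, phase estimation and amplitude estimation all use the controlled version
\begin{equation}
C(U)=\ket{0}\!\bra{0}\otimes I+\ket{1}\!\bra{1}\otimes U
\end{equation}
of a unitary $U$~\cite{Kitaev1995,Cleve1998,Brassard2002}. This operation often dominates their running time, so it matters how much longer it takes than $U$.

For an $n$-qubit circuit of depth $D$, the standard method controls every gate~\cite{Barenco1995}. Copying the control onto ancillas lets the controlled gates run in parallel~\cite{Moore2001}, which gives depth $\mathcal{O}(D+\log n)$~\cite{Wu2021}, with a factor of $9$ in front of $D$ as reported in Ref.~\cite{Navas2026}. Recent synthesis work still uses this multiplicative bound~\cite{Yuan2026}. In the fault-tolerant setting, Kim and Laakkonen showed that a Clifford+$T$ circuit of $T$-depth $D$ can be controlled in $T$-depth $\mathcal{O}(D)$~\cite{Kim2025}.

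Smaller overheads are known when $U$ has more structure. Navas-Merlo and Garc\'ia Escart\'in~\cite{Navas2026} obtain $C(U)$ from one bare $U$ between two controlled register swaps, given an eigenstate of $U$ and its eigenvalue. The idea goes back to Kitaev~\cite{Kitaev1995} and has several variants~\cite{Zhou2011,Amico2026,Rowe2026}. Distributing the control among the swaps takes logarithmic time, so the depth is $D+\mathcal{O}(\log n)$. For Hamiltonian evolution one can instead control the direction of time~\cite{Dong2022,Simon2025}, and variational compression then gives an additive overhead, approximately, for translation-invariant models~\cite{Karacan2025}. These methods do not cover a general circuit.

Here we obtain a fixed additive overhead for arbitrary circuits, with no eigenstate. Unless stated otherwise, circuits consist of CNOT and arbitrary single-qubit gates, connectivity is unrestricted, and depth counts CNOT layers. All our circuits are unitary and exact, and their ancillas start and end in $\ket{0}$. We prove three results, the first and third of which are compared with earlier work in Table~\ref{tab:compare}.

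(i) \emph{If $U$ acts on $n\geq2$ qubits and has $S$ CNOT gates in $D$ layers, then $C(U)$ has a circuit of depth at most}
\begin{equation}
\max\{D,\;6\lceil\log_2 n\rceil+32\}+20,
\label{eq:main}
\end{equation}
\emph{with at most $3S+31n$ CNOT gates and $5n$ ancillas.}

(ii) \emph{If $U$ is a Clifford+$T$ circuit of $T$-depth $D$ and $T$-count $N_T$, then $C(U)$ has a Clifford+$T$ circuit of $T$-depth at most}
\begin{equation}
\max\{D,D_0\}+1,
\label{eq:Tmain}
\end{equation}
\emph{with $T$-count $\mathcal{O}(N_T+n)$ and $\mathcal{O}(n)$ ancillas. Here $D_0$ is an absolute constant.}

(iii) \emph{If the CNOT gates in (i) join nearest neighbors on a cubic grid of fixed dimension $k$, then $C(U)$ has a circuit with}
\begin{equation}
\begin{aligned}
\text{depth}&\leq(1+\mathcal{O}(\epsilon))D+\mathcal{O}(\log n),\\
\text{CNOT count}&\leq S+\mathcal{O}(\epsilon^2nD),\\
\text{ancillas}&=\mathcal{O}(\epsilon n),
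\end{aligned}
\label{eq:lattice}
\end{equation}
\emph{where $\epsilon=(\log_2D)^{-1/(2k)}$ and $D\to\infty$.}

The role of the eigenstate in Ref.~\cite{Navas2026} is to pass through $U$ without recording that it has done so. Any other state keeps a record. Tang and Wright leave such a record in place and accept a random global phase on $U$~\cite{Tang2025}. We erase it. Erasing the record of the whole circuit would be slow, so we send several dummy states through successive pieces of $U$ and undo each piece while the others run. Using spare qubits to take work off the critical path is a familiar idea, for instance in time-optimal computation~\cite{Fowler2012}, but we need no measurements. We do need the gate list of $U$. Some such information is unavoidable, because a black-box unitary cannot be controlled~\cite{Araujo2014}.

\begin{table*}[t]
\caption{Cost of controlling an $n$-qubit circuit of depth $D$ with $S$ CNOT gates. The first row excludes the preparation of the eigenstate. The fourth row assumes $D\geq6\lceil\log_2n\rceil+32$.}
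\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{lllll}
Method & Requirement & Depth & CNOT count & Ancillas\\
\hline
Double swap~\cite{Kitaev1995,Navas2026} & eigenstate and eigenvalue & $D+\mathcal{O}(\log n)$ & $S+\mathcal{O}(n)$ & $\mathcal{O}(n)$\\
Gate by gate~\cite{Wu2021} & gate list & $9D+\mathcal{O}(\log n)$ & $\mathcal{O}(S+n)$ & $n$\\
Guarded double swap (this work) & gate list & $2D+2\lceil\log_2n\rceil+12$ & $2S+13n$ & $2n$\\
Result (i) & gate list & $D+20$ & $3S+31n$ & $5n$\\
Result (iii) & gate list, lattice circuit & $(1+o(1))D+\mathcal{O}(\log n)$ & $S+o(nD)$ & $o(n)$
\end{tabular}
\end{ruledtabular}
\end{table*}

\textit{Eigenstate-free construction.---}
We use a control qubit $c$, a main register $M$ holding the input $\ket{\psi}$, and $n$-qubit side registers $A_1,\dots,A_{r-1}$ initialized in $\ket{\bm 0}=\ket{0}^{\otimes n}$. A tree of CNOT gates copies the bit $f=1-c$ onto a pool of \emph{flag} qubits, and the same tree is reversed at the end. We write $\ket{f}$ for the state of the whole pool.

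Two primitives are needed. An \emph{exchange} between $M$ and a side register is any circuit satisfying
\begin{equation}
\begin{aligned}
\ket{1}\ket{\chi}_M\ket{\xi}_A&\mapsto\ket{1}\ket{\xi}_M\ket{\chi}_A,\\
\ket{0}\ket{\chi}_M\ket{\bm 0}_A&\mapsto\ket{0}\ket{\chi}_M\ket{\bm 0}_A.
\end{aligned}
\label{eq:exchange}
\end{equation}
A \emph{guarded} version of a circuit $V$ acts on a side register as
\begin{equation}
\ket{1}\ket{\xi}\mapsto\ket{1}V\ket{\xi},\qquad
\ket{0}\ket{\bm 0}\mapsto\ket{0}\ket{\bm 0}.
\label{eq:guard}
\end{equation}
The controlled swap and $C(V)$ are examples, but cheaper ones exist. For now, suppose that the flag tree has depth at most $h$, that an exchange has depth $\sigma$, and that a circuit with $d$ layers can be guarded in depth $\kappa d+\beta$. Here $h,\beta\geq0$ and $\kappa\geq1$ are integers. Each side register has its own flags, so guarded circuits on different registers can run in parallel.

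Cut the circuit into consecutive segments, and cut each inner segment once more:
\begin{equation}
U=U_r\cdots U_1U_0,\qquad U_j=Q_jP_j\quad(1\leq j<r).
\end{equation}
The main register runs $U_0,\dots,U_r$ with no control. Exchange $j$ takes place between $U_{j-1}$ and $U_j$. It involves $A_j$ for $j<r$, and $A_1$ for $j=r$. Meanwhile, the side registers run the following guarded circuits, which we call jobs (see Table~\ref{tab:schedule}):
\begin{enumerate}
\item[(a)] $P_j^\dagger$ on $A_j$, before exchange $j$, for $1\leq j<r$;
\item[(b)] $Q_j^\dagger$ on the side register involved in exchange $j+1$, after that exchange, for $1\leq j<r$;
\item[(c)] $U_r^\dagger U_0^\dagger$ on $A_1$, between exchanges $1$ and $r$.
\end{enumerate}

\begin{table}[b]
\caption{The schedule for $r=4$, with time running to the right. The main register runs $U$ without control, and the side registers run guarded circuits. A division in the row of $A_j$ marks an exchange between $A_j$ and $M$.}
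\label{tab:schedule}
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c|c|c|}
\cline{2-6}
$M\;$ & $\quad U_0\quad$ & $\quad U_1\quad$ & $\quad U_2\quad$ & $\quad U_3\quad$ & $\quad U_4\quad$\\
\cline{2-6}
$A_1\;$ & $P_1^\dagger$ & \multicolumn{3}{c|}{$U_4^\dagger U_0^\dagger$} & $Q_3^\dagger$\\
\cline{2-6}
$A_2\;$ & \multicolumn{2}{c|}{$P_2^\dagger$} & \multicolumn{3}{c|}{$Q_1^\dagger$}\\
\cline{2-6}
$A_3\;$ & \multicolumn{3}{c|}{$P_3^\dagger$} & \multicolumn{2}{c|}{$Q_2^\dagger$}\\
\cline{2-6}
\end{tabular}
\end{table}

If $c=1$, then $f=0$ and every job returns its register to $\ket{\bm 0}$. Every exchange therefore acts trivially, and $M$ ends in $U\ket{\psi}$.

If $c=0$, then $f=1$ and every exchange is a swap. The input passes through $U_0$, waits in $A_1$, and returns to $M$ for $U_r$. The dummy state that starts in $A_j$ visits $M$ only for $U_j$. Their final states are
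\begin{equation}
\begin{aligned}
U_r\,(U_r^\dagger U_0^\dagger)\,U_0\ket{\psi}&=\ket{\psi},\\
Q_j^\dagger\,(Q_jP_j)\,P_j^\dagger\ket{\bm 0}&=\ket{\bm 0}.
\end{aligned}
\label{eq:cancel}
\end{equation}
In both branches all side registers end in $\ket{\bm 0}$, with no phase. By linearity, the circuit implements $C(U)$ on every input.

It remains to fit the jobs into the time taken by $U$. We measure time in layers of $U$ and pause everything else during each exchange. The flags are prepared during the first $h$ layers and cleared during the last $h$. Set
\begin{equation}
\begin{gathered}
r=\kappa+2,\qquad a=h+\beta+\lceil3\kappa/2\rceil-1,\\
D_*=2(\kappa+1)a+\beta,
\end{gathered}
\label{eq:params}
\end{equation}
and pad $U$ with empty layers if necessary, so that $D\geq D_*$. Let $t_j$ be the number of layers before exchange $j$. We take $t_1=a$ and $t_r=D-a$, so that the flags are available for every exchange. We space the other exchanges as evenly as possible. The lengths $d_j=t_{j+1}-t_j$ of the $\kappa+1$ inner segments then satisfy
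\begin{equation}
(\kappa+1)d_j\leq D-2a+\kappa.
\label{eq:even}
\end{equation}

Job (c) takes $2a\kappa+\beta$ steps and has $D-2a$ available, which suffices because $D\geq D_*$. Jobs (a) and (b) fit if $P_j$ and $Q_j$ have at most
\begin{equation}
p_j=\Big\lfloor\frac{t_j-h-\beta}{\kappa}\Big\rfloor,\quad
q_j=\Big\lfloor\frac{D-t_{j+1}-h-\beta}{\kappa}\Big\rfloor
\end{equation}
layers, respectively. Both numbers are nonnegative. Using $2a\geq2h+2\beta+3\kappa-2$ and then Eq.~(\ref{eq:even}), we find
\begin{equation}
\begin{aligned}
\kappa(p_j+q_j)&\geq D-d_j-2h-2\beta-2(\kappa-1)\\
&\geq(D-2a+\kappa)-d_j\;\geq\;\kappa d_j.
\end{aligned}
\end{equation}
Thus $p_j+q_j\geq d_j$, and a suitable factorization $U_j=Q_jP_j$ exists. Jobs on the same register are separated by an exchange, so they never overlap. Only the exchanges add to the running time, and the total depth is at most
\begin{equation}
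\max\{D,D_*\}+(\kappa+2)\sigma.
\label{eq:general}
\end{equation}
The slowdown $\kappa$ of controlled gates no longer multiplies $D$. For deep circuits, the cost of distributing the control is hidden as well.

\textit{Implementation and optimality.---}
An exchange needs five CNOT gates for each pair formed by a qubit $x$ of $M$ and a qubit $y$ of the side register. Let $G=e^{-i\pi Y/8}$ and apply to $y$ the relative-phase Toffoli gate~\cite{Barenco1995}
\begin{equation}
G^\dagger X^{f}G^\dagger X^{x}G\,X^{f}G=
\begin{cases}
I,&x=0,\\
Z,&x=1,\ f=0,\\
X,&x=1,\ f=1,
\end{cases}
\end{equation}
which contains three CNOT gates. The three cases follow from $XG=G^\dagger X$. Place this gate between two CNOT gates from $y$ to $x$. For $f=1$ the result is a swap. For $f=0$ and $y=0$ it is the identity. With one flag per pair, this gives Eq.~(\ref{eq:exchange}) with $\sigma=5$.

To guard a circuit $V$, we keep the register in a known product state whenever $f=0$. For any qubit state $\ket{u}$, choose $\theta$ such that $e^{-i\theta}\braket{0|u}\geq0$, and let $\ket{v}$ be the unit vector along $e^{-i\theta}\ket{u}+\ket{0}$. Then
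\begin{equation}
R_u=2\ket{v}\!\bra{v}-I\quad\text{satisfies}\quad R_u\ket{u}=e^{i\theta}\ket{0}.
\end{equation}
This reflection is unitarily equivalent to $X$, so applying it conditioned on $f=0$ takes one CNOT.

Now follow $V$ classically from the input $\ket{\bm 0}$. Before each CNOT of $V$, insert the conditional reflection that takes its control qubit to $\ket{0}$. For $f=0$ that CNOT then acts trivially, and the state remains a known product state. At the end, reflect every qubit to $\ket{0}$ and cancel the accumulated phase with a diagonal gate on one flag. For $f=1$ the inserted gates do nothing, so Eq.~(\ref{eq:guard}) holds. If $V$ has $s$ CNOT gates in $d$ layers, its guarded version has at most $2s+n$. With $\lceil n/2\rceil$ flags, it has depth at most $2d+2$. Finding the reflections takes $\mathcal{O}(s+n)$ operations on $2\times2$ matrices.

This already gives an eigenstate-free form of the circuit of Ref.~\cite{Navas2026}. Take $n$ flags with $f=c$, and apply the guarded $U$ to a single side register between two exchanges. The cost is shown in the third row of Table~\ref{tab:compare}.

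For result (i) we have $\kappa=\beta=2$, which gives three side registers and four exchanges. There are $3\lceil n/2\rceil$ flags, one of which is the control qubit itself. This number lies between $n$ and $2n$, so there are enough flags for an exchange, there are at most $5n$ ancillas, and we can take $h=\lceil\log_2n\rceil+1$. Equation~(\ref{eq:params}) gives $D_*=6h+26$, and Eq.~(\ref{eq:general}) becomes Eq.~(\ref{eq:main}).

Each gate of $U$ is run once on $M$ and inverted in exactly one of the seven jobs. The main register uses $S$ CNOT gates, the jobs at most $2S+7n$, the exchanges $20n$, and the flag trees at most $4n$. The total is at most $3S+31n$, which completes the proof of (i). For comparison, replacing each CNOT by the usual Toffoli circuit takes $6S$ CNOT gates before any single-qubit gate has been controlled.

Equation~(\ref{eq:general}) also applies to other gate sets. Suppose that the gates have bounded size, that every gate counts as one time step, and that controlled swaps and controlled inverse gates have exact circuits of bounded size. This holds for general one- and two-qubit gates~\cite{Barenco1995} and for Clifford+$T$~\cite{Amy2013}. With one flag per gate in a layer, $\kappa$ and $\sigma$ are constants and $\beta=0$. The depth is then $\max\{D,\mathcal{O}(\log n)\}+\mathcal{O}(1)$.

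These bounds leave little room for improvement. Fixing $c=1$ turns any circuit for $C(U)$ into a circuit for $U$ of the same depth. Hence, if the given circuit has minimal depth among circuits with clean ancillas and $D\geq D_*$, Eq.~(\ref{eq:main}) is within $20$ layers of the optimum. A logarithmic threshold is also necessary. If $U$ acts nontrivially on all $n$ qubits, each of them must lie in the light cone of $c$, which at most doubles in each layer. This forces a depth of at least $\log_2(n+1)$, as in the light-cone bound of Ref.~\cite{Wu2021}.

\textit{Clifford+$T$ circuits.---}
We now count only layers of $T$ gates. Write
\begin{equation}
U=K_DT_DK_{D-1}\cdots K_1T_1K_0,
\end{equation}
where each $K_t$ is a Clifford circuit and each $T_t$ is a tensor product of $T$, $T^\dagger$ and identity gates. Copying flags is a Clifford operation, so $h=0$.

We use two known facts. First, any product of $\mathcal{O}(n)$ gates $T^{\pm1}$ and CCZ has $T$-depth one and $T$-count $\mathcal{O}(n)$, given $\mathcal{O}(n)$ clean ancillas~\cite{Selinger2013}. Indeed, each CCZ is a product of seven gates $T^{\pm1}$ acting on parities, and each parity can be copied to its own ancilla. Second, a controlled $n$-qubit Clifford circuit has an exact implementation with $T$-count $\mathcal{O}(n)$ and $T$-depth at most an absolute constant $\beta$~\cite{Kim2025}. We include in $\beta$ one layer on the control to set the global phase of the Clifford circuit, which is fixed up to an eighth root of unity.

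A circuit $V$ of $T$-depth $d$ can be written as a product of $d$ factors $J_i^\dagger T_iJ_i$, with $J_i$ Clifford, followed by one Clifford circuit. In each factor only $T_i$ needs a control. For each of its qubits, we compute the AND with a flag into an ancilla, apply $T^{\pm1}$ there, and uncompute. This takes three $T$ layers. Thus $V$ can be guarded in $T$-depth $3d+\beta$, with $\mathcal{O}(n)$ $T$ gates plus a constant number per $T$ gate of $V$.

Equation~(\ref{eq:general}) now gives a constant overhead. To reduce it to one, we merge exchanges with layers of $U$. Let $T_t\ket{x}=\tau(x)\ket{x}$ for $x\in\{0,1\}^n$, and let $y$ label the basis of the side register. Apply CNOT gates from $y$ to $x$. Then apply $T_t$ on $M$ together with Toffoli gates that add $fx$ to $y$, and repeat the CNOT gates. After Hadamard gates on the side register, the middle stage consists only of $T^{\pm1}$ and CCZ gates, so it has $T$-depth one. The complete action is
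\begin{equation}
\ket{x,y}\mapsto\tau(x\oplus y)
\begin{cases}
\ket{x,y},&f=0,\\
\ket{y,x},&f=1.
\end{cases}
\label{eq:fused}
\end{equation}
For $f=0$ the side register holds $\ket{\bm 0}$, so this is just $T_t$ on $M$. For $f=1$ and $y=\bm0$, it is $T_t$ followed by a swap. For $f=1$ and $x=\bm0$, it is a swap followed by $T_t$. An exchange next to a $T$ layer is therefore free in two cases: it follows the layer and the incoming state is $\ket{\bm 0}$, or it precedes the layer and the outgoing state is $\ket{\bm 0}$.

Pad the circuit so that $D\geq D_0=8\beta+32$, and take $r=9$ and $m=\lfloor D/2\rfloor$. Place exchanges $1$ to $5$ immediately after distinct $T$ layers, starting with $T_1$ and ending with $T_m$. Place exchanges $6$ to $9$ immediately before distinct later $T$ layers, ending with $T_D$. The segments $U_1,\dots,U_4$ contain layers $2,\dots,m$, and $U_5,\dots,U_8$ contain layers $m+1,\dots,D-1$. We can therefore give each of them at most $\lceil D/8\rceil$ layers. Choose $P_j=I$ for $j\leq4$ and $Q_j=I$ for $j\geq5$, and omit the corresponding jobs.

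Run the remaining jobs (a) during layers $1,\dots,m$ and the remaining jobs (b) during layers $m+1,\dots,D$. They fit because
\begin{equation}
3\lceil D/8\rceil+\beta\leq(D-1)/2\qquad\text{for }D\geq D_0.
\end{equation}
Job (c) has $T$-depth $6+\beta$ and fits in layers $2,\dots,D-1$. No side register runs a job during one of its own exchanges.

In the branch $f=1$, the incoming state at exchanges $1$ to $4$ is $\ket{\bm 0}$. The outgoing state at exchanges $6$ to $9$ is $U_jU_j^\dagger\ket{\bm 0}=\ket{\bm 0}$, with $j=5,\dots,8$. Equation~(\ref{eq:fused}) absorbs these eight exchanges. Only exchange $5$ needs a $T$ layer of its own, for which we use Eq.~(\ref{eq:fused}) with $\tau=1$. There are constantly many jobs and exchanges, so the $T$-count is $\mathcal{O}(N_T+n)$ and the number of ancillas is $\mathcal{O}(n)$. This proves (ii). In particular, if the minimal $T$-depth of $U$ with clean ancillas is $D\geq D_0$, that of $C(U)$ is either $D$ or $D+1$.

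\textit{Lattice circuits.---}
Result (i) pays for its depth with a constant factor in gates and qubits. On a lattice this factor can be removed. We arrange that, for $c=0$, the circuit falls apart into small cells, each of which can be undone all at once. The cell boundaries move with the light cone, in the spirit of block decompositions of lattice evolution~\cite{Haah2018}. The added gates need not join nearest neighbors.

Let the sites be $\{0,\dots,\ell-1\}^k$, with $n=\ell^k$. Set
\begin{equation}
L=\Big\lfloor\tfrac12\big(\tfrac14\log_2D\big)^{1/k}\Big\rfloor,\qquad b=\lfloor\sqrt L\rfloor,
\end{equation}
and take $D$ large enough that $L\geq4$. Then $2b\leq L$ and $\epsilon=\Theta(L^{-1/2})$. Any $w$-qubit unitary has an exact circuit with $\mathcal{O}(4^w)$ CNOT gates~\cite{Shende2006}. If $\ell\leq L$, this gives $C(U)$ directly with $\mathcal{O}(\sqrt D)$ gates, so we assume $\ell>L$.

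Number the layers $t=0,\dots,D-1$ and group them into epochs of $b$ layers. Consider a CNOT in layer $t$, and let $x$ be the coordinatewise minimum of its two sites. We assign it to the cell $o\in\mathbb{Z}^k$ with
\begin{equation}
o_i=\Big\lfloor\frac{x_i+(t\bmod b)}{L}\Big\rfloor.
\label{eq:cell}
\end{equation}
The \emph{home} cell of site $q$ has coordinates $\lfloor q_i/L\rfloor$. A single-qubit gate belongs to the cell of the preceding CNOT on its wire, or to the home cell if there is none.

For a CNOT touching $q$, the numerator in Eq.~(\ref{eq:cell}) lies in $[q_i-1,q_i+b-1]$. Hence a site meets at most $2^k$ cells, including its home. It meets more than one only if some interval $[q_i,q_i+b-1]$ contains a multiple of $L$. We call such sites \emph{shared}; there are $\mathcal{O}(nb/L)$ of them. There are $\mathcal{O}(n/L^k)$ cells, and the number of sites that any one of them meets is at most
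\begin{equation}
w=(L+b)^k\leq\tfrac14\log_2D.
\end{equation}

Next consider a causal chain, that is, a sequence of CNOT gates in increasing layers in which consecutive gates share a qubit. At each step of the chain, $x_i$ changes by at most one and $t$ increases by at least one. Within an epoch, the numerator in Eq.~(\ref{eq:cell}) is therefore nondecreasing and grows by at most $2(b-1)<L$. Each $o_i$ changes at most once within the epoch, and the cell may change once more between epochs. Thus the chain changes cell at most
\begin{equation}
\nu=(k+1)\lceil D/b\rceil
\end{equation}
times.

Give each shared site a flag, and a storage qubit for each cell other than its home that it meets. On the wire of that site, enclose every maximal run of gates belonging to such a cell between two exchanges with the corresponding storage qubit. For $f=0$ the storage qubits stay in $\ket{0}$ and the circuit is $U$. For $f=1$ each enclosed run acts on its storage qubit instead of the original one. Different cells then act on disjoint sets of qubits, and the circuit equals $\bigotimes_oV_o$, where each $V_o$ acts on at most $w$ qubits.

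We finish by applying every $V_o^\dagger$, controlled on a flag of its own. The branch $f=1$ becomes the identity and the branch $f=0$ is unchanged, so the result is $C(U)$. Each correction takes $\mathcal{O}(4^w)=\mathcal{O}(\sqrt D)$ gates, however many gates of $U$ belonged to its cell. The matrices $V_o$ have dimension at most $D^{1/4}$ and can be computed in polynomial time.

A change of cell on a wire costs at most two exchanges, or ten CNOT gates, all confined to the qubits of that site. Run every gate as early as possible. The longest path then follows a causal chain and has length at most $D+10(\nu+2)$. The corrections run in parallel and add depth $\mathcal{O}(\sqrt D)$, and the flag trees add $\mathcal{O}(\log n)$. Since the gates on one wire also form a causal chain, the number of added CNOT gates is
\begin{equation}
\mathcal{O}\Big(\frac{nb}{L}\,\nu+n\sqrt D\Big)=\mathcal{O}\Big(\frac{nD}{L}\Big).
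\end{equation}
There are $\mathcal{O}(nb/L+n/L^k)=\mathcal{O}(n/\sqrt L)$ ancillas. This proves (iii).

For brickwork circuits, $S=\Theta(nD)$. When $D/\log n\to\infty$, we thus match the leading depth and gate count of Ref.~\cite{Navas2026} with no eigenstate and with $o(n)$ ancillas. Because $\epsilon$ decreases slowly, this is an asymptotic statement, and result (i) is the relevant one at moderate depths.

\textit{Applications and outlook.---}
In the Hadamard test, the control starts in $\ket{+}$ and our circuit produces
\begin{equation}
\tfrac{1}{\sqrt2}\big(\ket{0}\ket{\psi}+\ket{1}U\ket{\psi}\big),
\end{equation}
with all ancillas back in $\ket{0}$. Measuring the control gives $\langle X\rangle+i\langle Y\rangle=\braket{\psi|U|\psi}$. There is no eigenvalue to learn, and no error from an imperfect eigenstate. The same holds for parametrized circuits, whose eigenstates generally change with the parameters. When the parameters are updated, we only recompute the single-qubit gates.

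In phase estimation with $m$ bits, we treat each power $U^{2^j}$ as a single circuit. For $D\geq D_*$, the controlled powers have total depth at most
\begin{equation}
(2^m-1)D+20m,
\end{equation}
compared with $(2^m-1)D$ for the same powers without control.

More complicated conditions can also be hidden. Suppose the control bit is a function of another register and can be computed reversibly in depth $h'$. Replacing $h$ by $h+h'$ raises the threshold in Eq.~(\ref{eq:main}) by $6h'$ and leaves the overhead of $20$ layers unchanged.

The saving in (i) and (ii) is in time. The side registers perform additional gates, which are exposed to noise. When an eigenstate is cheap to prepare, the double-swap circuit still uses fewer gates. We do not know whether every circuit, regardless of its geometry, can be controlled with $(1+o(1))S+\mathcal{O}(n)$ CNOT gates.

\textit{Conclusion.---}
A fixed depth overhead for quantum control does not require spectral information. It is enough to know the gates of the circuit and to have a constant number of spare registers, in which the unwanted evolution is undone while the circuit runs. Above a logarithmic depth, a control costs at most twenty CNOT layers. Above a constant $T$-depth, it costs at most one $T$ layer. For deep brickwork circuits, its relative cost vanishes in depth, size and width together.

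\end{document}
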